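\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{teoalpha}{Theorem}
\newtheorem{coralpha}{Corollary}
\newtheorem{conalpha}{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\bB}{\mathcal B}
\newcommand{\Jabs}{J_{\mathrm{abs}}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\mot}{\mathrm{mot}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\NF}{NF}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}

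\title[Descending normal functions]{Descending normal functions for homologically trivial cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achter, Casalaina-Martin and Vial proved that the normal function of a family of algebraically trivial cycles descends to the field of definition of the family. We extend this to homologically trivial cycles. The component of the normal function in the largest abelian subscheme of the intermediate Jacobian always descends, up to a multiple and a constant, and we give criteria that remove the constant. This yields new cases of Charles's conjecture on zero loci, including isolated zeros. We also show that Andr\'e's period conjecture implies Charles's conjecture in codimension two, and in every codimension for varieties satisfying the Lefschetz standard conjecture.
\end{abstract}

\maketitle

\section{Introduction}

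Let $f:X\to B$ be a smooth projective morphism of relative dimension $d$ between smooth complex quasi-projective varieties, with $B$ connected. Fix $n\ge 0$, put $V=R^{2n+1}f_*\Z(n+1)/\text{torsion}$, and let $J\to B$ be the associated family of Griffiths intermediate Jacobians. A class $Z\in\CH^{n+1}(X)$ with homologically trivial fibers $Z_b$ defines a normal function
\[
\nu_Z:B\longrightarrow J,\qquad \nu_Z(b)=\AJ(Z_b).
\]
As in \cite{ACMV19}, we call $\nu_Z$ \emph{$F$-motivated} if $X$, $B$, $f$ and $Z$ are defined over the subfield $F\subseteq\C$. The zero locus of $\nu_Z$ is algebraic \cite{BP13,Sch12}, and it is expected to inherit the field of definition \cite{Cha10}:

\begin{conalpha}[Charles]\label{C:Charles}
The zero locus of an $F$-motivated normal function is defined over $F$.
\end{conalpha}

When every $Z_b$ is algebraically trivial, this was proved up to a finite extension of $F$ by Kerr and Pearlstein \cite[Thm.~88]{KP11}, and in full by Achter, Casalaina-Martin and Vial \cite[Thm.~1]{ACMV19}. The latter construct an abelian subscheme $J_a\subseteq J$ over $F$ and show that $\nu_Z$ is a section of $J_a$ defined over $F$.

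For homologically trivial cycles less is known. Charles \cite{Cha10} treats the components of the zero locus along which $V$ has no nonzero monodromy invariants, and Saito \cite{Sai16} treats those containing an $F$-point. Kerr and Tayou \cite{KT24} obtain algebraic fields of definition for certain positive-dimensional components of torsion loci; see \cite{Voi07,KOU23} for the pure analogues. Terenzi \cite{Ter26} proves the expected descent for the locus where an extension splits motivically, which is not known to be the locus where it splits Hodge-theoretically. None of these results shows that an isolated zero is algebraic over $F$.

\medskip

In this paper we replace algebraic triviality by a condition on the normal function itself. Let $V_h\subseteq V_\Q$ be the largest subvariation of level one, so that the corresponding subtorus $J_h\subseteq J$ is the largest abelian subscheme. Let $\nu_Z^{\ab}\in J_h(B)\otimes\Q$ be the orthogonal projection of $\nu_Z$. We say that $\nu_Z$ is \emph{abelian} if some positive multiple of it is the sum of a section of $J_h$ and a constant section. This holds if the $Z_b$ are algebraically trivial. It holds for every $Z$ if $h^{n+2,n-1}(X_b)=0$ (Lemma~\ref{L:gap}).

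Fix a relatively ample line bundle $L$, defined over $F$ when $f$ is. The Lefschetz decomposition gives a polarization $Q$ of $V_\Q$, hence isomorphisms
\[
\lambda:H^{2n+1}(X_b,\Q(n+1))\longrightarrow H^{2d-2n-1}(X_b,\Q(d-n)).
\]
Some statements use the following condition.
\begin{itemize}
\item[(P)] For every $b\in B$, either $\lambda$ is induced by an algebraic correspondence on $X_b$, or $2n+1\le d$ and $L^{d-2n}\cdot Z_b$ is torsion in $\CH^*(X_b)$.
\end{itemize}
Condition (P) is automatic if $n\le1$, if $d\le3$, or if the fibers satisfy the Lefschetz standard conjecture (Lemma~\ref{L:dual}). The last case includes abelian varieties, products of curves, and complete intersections.

\begin{teoalpha}\label{T:main}
There is an abelian subscheme $\Jabs\subseteq J$, with $J_a\subseteq\Jabs\subseteq J_h$, which has a distinguished model over every field of definition of $f$, and such that the following holds for every $F$-motivated normal function $\nu_Z$.
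\begin{enumerate}
\item A positive multiple of $\nu_Z^{\ab}$ is the sum of a constant section and an algebraic section of $\Jabs$ defined over $F$.
\item Suppose that $\nu_Z$ is abelian, and that either $H^0(B,V)=0$ or $Z_b$ is algebraically trivial for at least one $b\in B(\C)$. Then $\nu_Z$ is a section of the group scheme $\Jabs+J[N]$ for some $N$, and it is algebraic and defined over $F$.
\item Suppose that $\nu_Z$ is abelian, that {\rm(P)} holds, and that $\nu_Z(b)$ is torsion for at least one $b\in B(\C)$. Then a positive multiple of $\nu_Z$ is an algebraic section of $\Jabs$ defined over $F$.
\end{enumerate}
\end{teoalpha}

Part (2) contains the descent of $\nu_Z$ proved in \cite{ACMV19}. The point $b$ in (2) and (3) may be transcendental over $F$.

\begin{coralpha}\label{C:zero}
Let $\nu_Z$ be an abelian $F$-motivated normal function. In the situation of Theorem~\ref{T:main}(2), its zero locus is defined over $F$. If {\rm(P)} holds, its zero locus is defined over a finite extension of $F$, and the zero locus of $N\nu_Z$ is defined over $F$ for all sufficiently divisible $N$.
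\end{coralpha}

The application to uniruled threefolds in \cite{ACMV19} rests on the equality of homological and algebraic equivalence. Here a Hodge number suffices:

\begin{coralpha}\label{C:pg}
Let $\nu_Z$ be $F$-motivated, with $Z$ of codimension two and $h^{3,0}(X_b)=0$. Then Conjecture~\ref{C:Charles} holds for all sufficiently divisible multiples of $Z$. It holds for $Z$ itself if $H^3(X_b,\Q)$ has no nonzero monodromy invariants.
\end{coralpha}

Theorem~\ref{T:main} also has consequences for normal functions that are not abelian. The case $W=0$ of the next statement is due to Charles, who shows in addition that the conjugates of $Y$ then lie in the zero locus.

\begin{teoalpha}\label{T:comp}
Let $Y$ be an irreducible component of the zero locus of an $F$-motivated normal function. Let $W\subseteq H^{2n+1}(X_y,\Q)$ be the Hodge structure of invariants under the monodromy of the smooth locus of $Y$. If $W^{n+1,n}=0$, or if $W^{n+2,n-1}=0$ and {\rm(P)} holds, then $Y$ is defined over a finite extension of $F$.
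\end{teoalpha}

Under (P), the rest of Conjecture~\ref{C:Charles} follows from a transcendence statement. We use the formulation of \cite[\S1]{BT25}; see also \cite[\S23.4]{And04}.

\begin{conalpha}[Andr\'e]\label{C:Andre}
For every Nori motive $M$ over a field $K\subseteq\C$,
\[
\trdeg_\Q K(\text{periods of }M)\ \ge\ \dim G_{\mot}(M).
\]
\end{conalpha}

\begin{teoalpha}\label{T:period}
Assume Conjecture~\ref{C:Andre}. Let $Z_0$ be a homologically trivial cycle on a smooth complex projective variety $X_0$, satisfying {\rm(P)}. If $\AJ(Z_0)=0$, then $\AJ(\sigma Z_0)=0$ for every $\sigma\in\Aut(\C)$. Hence Conjecture~\ref{C:Charles} holds for every family satisfying {\rm(P)}.
\end{teoalpha}

This covers curves on Calabi--Yau threefolds, the case singled out as inaccessible in \cite{ACMV19}, as well as Ceresa and Gross--Schoen cycles.

\medskip

We explain why the method of \cite{ACMV19} does not apply directly. There the abelian scheme is dominated by a Jacobian through a correspondence, and the correspondence transports the $F$-structure. For $J_h$ such a correspondence would be a case of the generalized Hodge conjecture. Deligne \cite{Del72} descends the intermediate Jacobians of complete intersections of level one by monodromy alone, but abelian schemes need not be rigid \cite{Fal83}.

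Our starting point is that the \emph{normal function} supplies the missing rigidity. Its topological class, whose compatibility with conjugation is also the key input in \cite{Cha10}, generates a subvariation of $V_\Q$. A map out of this subvariation is determined by the image of the class. This gives parts (1) and (2) of Theorem~\ref{T:main} (\S\ref{S:conj}). The topological class does not see translation by a constant. For part (3) we pair $Z$ with a dual cycle, and show that the monodromy of the resulting biextension does see it (\S\ref{S:biext}). In \S\ref{S:zero} we prove Theorems~\ref{T:comp} and~\ref{T:period}. For the latter, the period conjecture and horizontality give opposite inequalities at an isolated transcendental zero, and the equality case is precisely an abelian normal function.

We do not prove Conjecture~\ref{C:Charles} in general. Theorem~\ref{T:period} is conditional, and we do not know how to remove (P), or the passage to a multiple in Theorem~\ref{T:main}(3). Announced results on fields of definition of Hodge loci are mentioned in \cite{JS26}; we have not seen them and do not use them.

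\subsection*{Notation and conventions}
Homological triviality is meant with integral coefficients. Pure variations are polarizable and admit a lattice. A variation of weight $-1$ has \emph{level one} if it has no types other than $(-1,0)$ and $(0,-1)$. For an integral variation $H$ of weight $-1$ we write $J(H)$ for its family of Jacobians and $\NF(H)$ for the group of admissible normal functions, and we put $\NF(H_\Q)=\NF(H)\otimes\Q$. For a subvariation $U\subseteq V_\Q$ we put $J(U)=J(U\cap V)$. We write $H^{\fix}=H^0(B,H)$. A \emph{constant section} is an element of $J(H^{\fix})$; it is determined by its value at any point. Hodge filtrations are written $\mathsf F^\bullet$.

All our data descend to a finitely generated subfield, so in proofs we may assume that $F$ is finitely generated. A complex subvariety of an $F$-variety, or a complex morphism between $F$-varieties, is then defined over $F$ if it is fixed by $\Aut(\C/F)$. It is defined over a finite extension if its orbit is countable.

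\section{Absolute subtori of intermediate Jacobians\\ and their distinguished models}\label{S:abs}

\subsection{Review of admissible normal functions}
The normal functions $\nu_Z$ are admissible \cite{Sai96}. We use the following facts.

\begin{itemize}
\item[(H1)] The global flat sections of an admissible variation of mixed Hodge structure form a constant subvariation \cite{SZ85,Sai90}. In particular, a flat map that respects the Hodge structures at one point is a morphism of variations. The local system of a pure rational variation is semisimple \cite[\S4.2]{Del71}.

\item[(H2)] The topological class $\nu\mapsto[\nu]$ gives an exact sequence
\[
0\to J(H^{\fix})\to\NF(H)\to H^1(B,H).
\]
The space $H^1(B,H_\Q)$ has a functorial mixed Hodge structure, in which $[\nu]$ is a Hodge class of type $(0,0)$ \cite{Sai90,Sai96}, \cite[\S7]{Hai95}. Modulo $m$, the class $[\nu]$ is that of the torsor $m^{-1}(\nu)$ under $J(H)[m]=H/m$.

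\item[(H3)] The zero locus of an admissible normal function is algebraic \cite{BP13,Sch12}.

\item[(H4)] The functor $A\mapsto TA=H_1(A/B,\Z)$ is an equivalence from abelian schemes over $B$ to integral variations of level one \cite[4.4.3]{Del71}. Moreover $\NF(TA)$ is the group $A(B)$ of algebraic sections.
\end{itemize}

For the last assertion, an algebraic section $\alpha$ is the normal function of the cycle $[\alpha]-[0]$, so it is admissible. Conversely, the graph of an admissible $\nu$ is the zero locus on $A$ of the difference between the pullback of $\nu$ and the tautological section, so it is algebraic by (H3).

\subsection{Conjugation}
Let $\sigma\in\Aut(\C)$. We write $\sigma X\to\sigma B$ and $\sigma Z$ for the conjugate family and cycle, and $V^\sigma$, $J^\sigma$, $Q^\sigma$, $\lambda^\sigma$ for the objects attached to the conjugate family. The isomorphism of schemes $B\to\sigma B$ transports \'etale sheaves and their cohomology. By Artin's comparison theorem it identifies $V\otimes\widehat\Z$ with $V^\sigma\otimes\widehat\Z$, and so it gives a bijection
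\begin{equation}\label{E:tors}
\sigma:J_{\mathrm{tors}}\longrightarrow J^\sigma_{\mathrm{tors}}.
\end{equation}
On $\ell$-adic realizations it carries $Q$ to $Q^\sigma$, since these forms are built from $c_1(L)$, the cup product and the trace. The class $[\nu_Z]$ is obtained from the cycle class of $Z$ by the Leray spectral sequence. Hence (see \cite[\S2.3]{Cha10})
\begin{equation}\label{E:class}
\sigma[\nu_Z]=[\nu_{\sigma Z}]\quad\text{in }H^1(\sigma B,V^\sigma)\otimes\widehat\Z.
\end{equation}
Likewise $\sigma[\alpha]=[\sigma\alpha]$ for a section $\alpha$ of an abelian scheme, by the last sentence of (H2).

\subsection{Absolute subtori}
Let $A/B$ be an abelian scheme. We call a homomorphism of relative complex tori $\varphi:A\to J$ \emph{absolute} if for every $\sigma\in\Aut(\C)$ there is a homomorphism $\varphi^\sigma:\sigma A\to J^\sigma$ with $\varphi^\sigma(\sigma x)=\sigma\varphi(x)$ for all torsion points $x$. Equivalently, the conjugates of the $\ell$-adic realizations of $\varphi$, for all $\ell$, come from a single morphism of variations. Since torsion is dense, $\varphi^\sigma$ is unique. An abelian subscheme of $J$ is absolute if its inclusion is.

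Absolute homomorphisms are stable under sums, under base change, and under precomposition with homomorphisms of abelian schemes. The image $\bar A$ of an absolute $\varphi$ is absolute: $\varphi^\sigma$ kills the torsion in the kernel of $\sigma A\to\sigma\bar A$, hence the whole kernel. So there is a largest absolute abelian subscheme, which we denote by $\Jabs=\Jabs(X/B)$.

If $\varphi$ is an absolute embedding, then so is $\varphi^\sigma$. Thus $\sigma\Jabs$ is identified with $\Jabs(\sigma X/\sigma B)$, and \eqref{E:tors} extends to all points of
\[
G_N:=\{x\in J: Nx\in\Jabs\}=\Jabs+J[N]=(\Jabs\times_BJ[N])/\Jabs[N].
\]
This is an algebraic group scheme, and $N:G_N\to\Jabs$ is finite \'etale. By uniqueness, the extension of $\sigma$ is compatible with restriction to abelian subschemes and to fibers.

\begin{pro}[Distinguished model]\label{P:model}
If $f$ is defined over $F$, then $\Jabs$ and the $G_N$ have models over $F$ inducing the above action of $\Aut(\C/F)$.
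\end{pro}

\begin{proof}
The isomorphisms $\sigma\Jabs\to\Jabs$, for $\sigma\in\Aut(\C/F)$, satisfy the cocycle condition and respect the polarization given by a multiple of $Q$; both are checked on torsion. The finite \'etale scheme $J[3]$ is defined over $F$. Choose a finitely generated extension $K$ of $F$ over which the polarized abelian scheme $\Jabs$ has a model, and over which the inclusion $\Jabs[3]\subseteq J[3]$ is defined.

For $\sigma\in\Aut(\C/K)$ this model gives a second isomorphism $\sigma\Jabs\to\Jabs$. The two respect the polarization and agree on $3$-torsion, so they are equal by Serre's lemma. The descent datum is therefore split over a finitely generated extension, and such a datum on a quasi-projective variety is effective \cite[Thm.~1.1]{Mil99}. The group law is equivariant, so it descends. The model of $G_N$ is built from those of $\Jabs$ and $J[N]$.
\end{proof}

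The first part of the next lemma is a form of Deligne's Principle~B \cite{Del82}. The second restates results of \cite{ACMV19,ACMV20}.

\begin{lem}\label{L:B}
\begin{enumerate}
\item An abelian subscheme $A\subseteq J$ is absolute if one fiber $A_b\subseteq J_b$ is absolute.
\item If $Z_b$ is algebraically trivial, then $\AJ(Z_b)\in\Jabs(X_b)$ and $\sigma\AJ(Z_b)=\AJ(\sigma Z_b)$ for all $\sigma$.
\end{enumerate}
In particular $J_a\subseteq\Jabs$.
\end{lem}

\begin{proof}
(1) The conjugate maps $T(\sigma A)\otimes\Z_\ell\to V^\sigma\otimes\Z_\ell$ are flat, and at $\sigma b$ they come from one morphism of Hodge structures. That morphism therefore commutes with monodromy, and (H1) applies.

(2) Write $Z_b=\Gamma_*D$, with $D$ a divisor of degree zero on a smooth projective curve $C$ and $\Gamma$ a correspondence. The homomorphism $\Gamma_*:\operatorname{Pic}^0(C)\to J_b$ is absolute, with conjugate $(\sigma\Gamma)_*$, because correspondences act on \'etale cohomology. Hence $\sigma\AJ(Z_b)=(\sigma\Gamma)_*[\sigma D]=\AJ(\sigma Z_b)$.

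The very general fiber of $J_a$ consists of the Abel--Jacobi images of algebraically trivial cycles \cite[Thm.~1]{ACMV19}, so the last assertion follows from (1) and (2).
\end{proof}

\section{Conjugating the abelian part of a normal function}\label{S:conj}

\subsection{The variation generated by a normal function}

\begin{lem}\label{L:U}
Let $H$ be a semisimple local system over a field $k$ of characteristic zero, and let $\xi\in H^1(B,H)$. There is a smallest subsystem $U(\xi)\subseteq H$ with $\xi\in H^1(B,U(\xi))$. A map $\varphi:H\to H'$ of semisimple local systems kills $\xi$ if and only if it kills $U(\xi)$. The formation of $U(\xi)$ commutes with extension of $k$. If $H$ is a pure rational variation and $\xi$ is a Hodge class, then $U(\xi)$ is a subvariation.
\end{lem}

\begin{proof}
The functor $H^1(B,-)$ is exact on semisimple local systems, since their short exact sequences split. It therefore commutes with intersections and kernels, which gives the first two assertions. It follows that $U(\xi)$ is the common kernel of the elements of
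\[
I=\ker\bigl(\End(H)\to H^1(B,H),\ \varphi\mapsto\varphi_*\xi\bigr).
\]
The formation of $I$ commutes with extension of $k$. In the Hodge setting, evaluation $\End(H)\otimes H\to H$ is a morphism of variations by (H1), so the displayed map is a morphism of mixed Hodge structures. Thus $I$ is a sub-Hodge structure, and its common kernel is a subvariation.
\end{proof}

For $\nu\in\NF(V_\Q)$ we write $U(\nu)=U([\nu])$. By (H2), the projection of $\nu$ to $U(\nu)^\perp$ is constant. Consequently:
\begin{itemize}
\item $\nu$ is abelian if and only if $U(\nu)$ has level one;
\item if $\nu$ has a torsion value, then $\nu\in\NF(U(\nu))$.
\end{itemize}
Let $0\to V_\Q\to E\to\Q\to0$ be the extension given by $\nu$, and let $e\in E_b$ lift $1$. The cocycle $\gamma\mapsto\gamma e-e$ represents $[\nu]$, and its values span a monodromy-stable subspace. Hence
\begin{equation}\label{E:span}
U(\nu)_b\subseteq\operatorname{span}_\Q\{\gamma e-e:\gamma\in\pi_1(B,b)\}.
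\end{equation}

\begin{lem}\label{L:gap}
Let $U=U(\nu)$. If $U^{1,-2}=0$, then $U$ has level one. If $U^{0,-1}=0$, then $U=0$.
\end{lem}

\begin{proof}
Put $p=-1$ in the first case and $p=0$ in the second. By Hodge symmetry $\Gr_{\mathsf F}^{p-1}U=0$. Let $E_U$ be the extension of $\Q$ by $U$ given by the projection of $\nu$. Then $\mathsf F^pE_U=\mathsf F^{p-1}E_U$, so this subbundle is flat by Griffiths transversality. It defines an extension of $\C$ by the flat subbundle $\mathsf F^pU$, so $[\nu]$ comes from $\mathsf F^pU$. By Lemma~\ref{L:U} over $\C$, we get $\mathsf F^pU=U_\C$. Both assertions follow by Hodge symmetry.
\end{proof}

\begin{lem}[Rigidity]\label{L:rigid}
Let $H,H'$ be rational variations of weight $-1$, and let $\xi\in H^1(B,H)$ and $\xi'\in H^1(B,H')$ be Hodge classes of type $(0,0)$, with $U(\xi)=H$. Suppose given, for every prime $\ell$, a map of local systems $\varphi_\ell:H\otimes\Q_\ell\to H'\otimes\Q_\ell$ with $\varphi_{\ell*}\xi=\xi'$. Then there is a morphism of variations $\varphi:H\to H'$ with $\varphi_\ell=\varphi\otimes1$ for all $\ell$.
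\end{lem}

\begin{proof}
The map $\Hom(H,H')\to H^1(B,H')$, $\varphi\mapsto\varphi_*\xi$, is a morphism of mixed Hodge structures, and it is injective by Lemma~\ref{L:U}. The rational class $\xi'$ lies in its image after tensoring with $\Q_\ell$, so it is the image of a rational $\varphi$. By strictness $\varphi$ has type $(0,0)$. Injectivity over $\Q_\ell$ gives $\varphi_\ell=\varphi\otimes1$.
\end{proof}

\subsection{Descending the abelian part}
Put $U=U(\nu_Z)$ and $A_Z=J(U\cap V_h)$, and let $\alpha_Z\in A_Z(B)\otimes\Q$ be the orthogonal projection of $\nu_Z$. The variations $V_h$ and $V_h^\perp$ have no common simple factor, so
\[
U=(U\cap V_h)\oplus(U\cap V_h^\perp).
\]
Thus $\nu_Z^{\ab}$ and $\alpha_Z$ have the same topological class, and they differ by a constant.

\begin{pro}\label{P:AZ}
For every $Z$ with homologically trivial fibers, $A_Z\subseteq\Jabs$. For every $\sigma\in\Aut(\C)$ we have $\sigma A_Z=A_{\sigma Z}$ and $[\sigma\alpha_Z]=[\alpha_{\sigma Z}]$.
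\end{pro}

\begin{proof}
Write $A=A_Z$, $\alpha=\alpha_Z$ and $U^\sigma=U(\nu_{\sigma Z})$. By \eqref{E:class} and Lemma~\ref{L:U}, $\sigma$ carries $U\otimes\Q_\ell$ to $U^\sigma\otimes\Q_\ell$. Let $q:U\to TA_\Q$ be the orthogonal projection, so that $q_*[\nu_Z]=[\alpha]$. Its conjugates
\[
U^\sigma\otimes\Q_\ell\longrightarrow T(\sigma A)\otimes\Q_\ell
\]
send $[\nu_{\sigma Z}]$ to $[\sigma\alpha]$. Here $\sigma\alpha$ makes sense because $\alpha$ is algebraic by (H4), and both classes are Hodge by (H2). By Lemma~\ref{L:rigid}, these conjugates come from a surjective morphism of variations $q^\sigma:U^\sigma\to T(\sigma A)_\Q$.

The inclusion $i:TA_\Q\to U$ is the section of $q$ with image orthogonal to $\ker q$. Let $i^\sigma$ be the section of $q^\sigma$ with image orthogonal to $\ker q^\sigma$. It is a morphism of variations. Since $\sigma$ carries $Q$ to $Q^\sigma$, its $\ell$-adic realizations are the conjugates of those of $i$. They preserve the lattices for every $\ell$, so $i^\sigma$ is integral. Hence $A$ is absolute.

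The image of $i^\sigma$ has level one and lies in $U^\sigma$, so $\sigma A\subseteq A_{\sigma Z}$. The same argument for $\sigma^{-1}$ gives equality. Then $q^\sigma$ is the orthogonal projection, and $[\sigma\alpha]=q^\sigma_*[\nu_{\sigma Z}]=[\alpha_{\sigma Z}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(1)]
The assertions about $\Jabs$ were proved in \S\ref{S:abs}. Put $\Sigma=\Aut(\C/F)$. By Proposition~\ref{P:AZ}, $A=A_Z$ is a $\Sigma$-stable abelian subscheme of $\Jabs$. Since $H^1(B,TA)$ is finitely generated, there is a positive multiple $\alpha\in A(B)$ of $\alpha_Z$ with $[\sigma\alpha]=[\alpha]$ integrally for all $\sigma\in\Sigma$. So $\sigma\alpha-\alpha$ is constant.

Let $p\in\End(A)$ be $m$ times the orthogonal projection onto the fixed part, for a suitable $m>0$. It commutes with $\Sigma$, as one sees $\ell$-adically. Let $b_1,\dots,b_r$ be the complex points over a closed point of the $F$-model of $B$. For $\beta\in A(B)$, let $\kappa(\beta)$ be the sum of the constant sections through the points $p\beta(b_j)$.

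The group $\Sigma$ permutes the $b_j$. It preserves the constant sections, which are those with trivial class. So $\kappa$ commutes with $\Sigma$. As $\kappa(c)=mrc$ for constant $c$, the section $mr\alpha-\kappa(\alpha)$ is $\Sigma$-invariant. It is therefore defined over $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(2)]
\emph{Step 1: the target.} Since $\nu_Z$ is abelian, we can write $N\nu_Z=\alpha+c$ with $\alpha\in A_Z(B)$ and $c$ constant. If $V^{\fix}=0$, then $c=0$.

Suppose instead that $Z_b$ is algebraically trivial. By Lemma~\ref{L:B}(2) and Proposition~\ref{P:AZ}, $c(b)\in\Jabs(X_b)$. So a multiple of $c(b)$ lies in the identity component $C$ of $\Jabs(X_b)\cap J(V^{\fix})$. By Lemma~\ref{L:B}(1), the constant abelian subscheme $C\times B\subseteq J$ is absolute.

In both cases, after increasing $N$, the normal function $\nu_Z$ is a section of $G_N$. It is algebraic, because $N\nu_Z$ is algebraic by (H4) and $G_N\to\Jabs$ is finite \'etale.

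\emph{Step 2: the section.} Let $\sigma\in\Aut(\C)$. The conjugate section $\sigma\nu_Z$ is admissible, since a multiple of it is. For every $m$, the map $\sigma$ on $G_{Nm}$ carries the torsor $m^{-1}(\nu_Z)$ to $m^{-1}(\sigma\nu_Z)$. By (H2) and \eqref{E:class}, the classes $[\sigma\nu_Z]$ and $[\nu_{\sigma Z}]$ agree modulo every $m$. They lie in a finitely generated group, so they are equal, and $\sigma\nu_Z-\nu_{\sigma Z}$ is constant.

If $V^{\fix}=0$, then also $(V^\sigma)^{\fix}=0$, and the constant is zero. If $Z_b$ is algebraically trivial, the constant vanishes at $\sigma b$ by Lemma~\ref{L:B}(2). Thus $\sigma\nu_Z=\nu_{\sigma Z}$ for every $\sigma\in\Aut(\C)$. In particular $\nu_Z$ is fixed by $\Aut(\C/F)$.
\end{proof}

\section{Determining the constant with a biextension}\label{S:biext}

\subsection{Self-dual biextensions}
Let $H$ be a rational variation of weight $-1$, with alternating polarization $Q:H\otimes H\to\Q(1)$, and put $\lambda(x)=Q(x,\cdot)$. A \emph{biextension} of $H$ is an admissible rational variation of mixed Hodge structure $\bB$ whose weight graded pieces are identified with $\Q$, $H$ and $\Q(1)$. It has two classes: the class $\nu\in\NF(H)$ of $\bB/W_{-2}\bB$, and the class $\nu'\in\NF(H^\vee(1))$ of $(W_{-1}\bB)^\vee(1)$.

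We call $\bB$ \emph{self-dual with class $\nu$} if $\nu'=\lambda\nu$. This means that there is a morphism of variations
\[
\langle\ ,\ \rangle:(\bB/W_{-2}\bB)\otimes W_{-1}\bB\longrightarrow\Q(1)
\]
such that
\begin{equation}\label{E:pair}
\langle x,y\rangle=Q(x,\bar y),\qquad\langle e,z\rangle=z.
\end{equation}
Here $x\in H$, the element $y\in W_{-1}\bB$ has image $\bar y\in H$, the element $e$ lifts $1$, and $z\in\Q(1)$. We use two standard facts.

\begin{itemize}
\item[(B1)] Two biextensions with the same classes differ by the Baer sum with an admissible extension of $\Q$ by $\Q(1)$ \cite[Exp.~IX, \S9.3]{SGA7}. Such an extension is the Kummer extension of an element of $\mathcal O(B)^\times\otimes\Q$.

\item[(B2)] Let $Z$ and $Z'$ be cycles with rational coefficients, of codimensions $n+1$ and $d-n$, with homologically trivial fibers. Move them so that they are disjoint on the generic fiber. Over a dense open subset of $B$, a subquotient of
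\[
H^{2n+1}\bigl(X_b\smallsetminus|Z_b|,\ |Z'_b|;\ \Q(n+1)\bigr)
\]
is then a biextension of $V_\Q$ with classes $\nu_Z$ and $\nu_{Z'}$ \cite[\S3]{Hai90}. (We absorb a universal sign into the identification of $W_{-2}$ with $\Q(1)$.) The same subquotient is defined in \'etale cohomology, so $\sigma$ carries its $\ell$-adic realization to that of the biextension of $\sigma Z$ and $\sigma Z'$.
\end{itemize}

\begin{pro}\label{P:biext}
Let $\bB_1,\bB_2$ be self-dual biextensions of $(H,Q)$ with classes $\nu_1,\nu_2$. Suppose that there is an isomorphism of filtered local systems $\bB_1\otimes\Q_\ell\cong\bB_2\otimes\Q_\ell$ inducing the identity on the graded pieces. Then $\nu_1$ and $\nu_2$ have the same orthogonal projection to $\NF(U(\nu_1))$.
\end{pro}

\begin{proof}
\emph{Step 1: a rational and a real isomorphism.}
Let $M$ be the space of flat rational maps $\bB_1\to\bB_2$ that respect the weight filtration and act on the three graded pieces by one and the same scalar. By (H1), $M$ is a mixed Hodge structure. The scalar gives a morphism $\epsilon:M\to\Q$ with kernel $W_{-1}M$. It is surjective, because it is so after tensoring with $\Q_\ell$. Use a rational element of $\epsilon^{-1}(1)$ to identify the local systems of $\bB_1$ and $\bB_2$.

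An extension of $\Q$ by a Hodge structure of weight $-1$ has a unique real lift of $1$ in $\mathsf F^0$. Applying this to $M/W_{-2}M$, we find $h\in M_\R$ with $\epsilon(h)=1$ and $h\in\mathsf F^0M_\C+W_{-2}M_\C$. Elements of $W_{-2}M$ induce zero on $\bB_1/W_{-2}\bB_1$ and on $W_{-1}\bB_1$. So on each of these, $h$ induces an isomorphism of real variations onto its counterpart for $\bB_2$.

Write $h=1+\eta$. The flat endomorphism $\eta$ lowers weights. It induces a monodromy-invariant vector $v\in H_\R$, the image of $1$, and a monodromy-invariant form $v':H_\R\to\R(1)$. The real Hodge lifts of $1$ in the two variations $\bB_i/W_{-2}\bB_i$ differ by $v$. Thus, in $J(H)\otimes\Q=H_\R/H$, the difference $\nu_2-\nu_1$ is the constant $\pm v$.

\emph{Step 2: self-duality.}
Work at a base point. The pairings $\langle hx,hy\rangle_2$ and $\langle x,y\rangle_1$ are morphisms of real mixed Hodge structures. By \eqref{E:pair} they agree on the part of weight at most $-2$ of the tensor product. Their difference is then a morphism from a structure of weight $-1$ to $\R(1)$, so it is zero. For a rational lift $e$ of $1$ and a rational $y$, this gives
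\[
\langle e,y\rangle_1=\langle e+v,\ y+v'(\bar y)\rangle_2=\langle e,y\rangle_2+Q(v,\bar y)+v'(\bar y).
\]
Both pairings are rational, so
\begin{equation}\label{E:rat}
Q(v,u)+v'(u)\in\Q(1)\qquad\text{for all rational }u\in H.
\end{equation}

\emph{Step 3: monodromy.}
Let $\gamma\in\pi_1(B)$ and $u_\gamma=\gamma e-e\in H$. Let $\tilde e\in\bB_1$ lift $e$, and put $y=\eta\tilde e$, a lift of $v$. Since $\eta$ commutes with $\gamma$,
\[
\gamma y-y=\eta(\gamma\tilde e-\tilde e)=v'(u_\gamma).
\]
Since $\gamma$ preserves $\langle\ ,\ \rangle_1$,
\[
\langle e,y\rangle_1=\langle e+u_\gamma,\ y+v'(u_\gamma)\rangle_1=\langle e,y\rangle_1+Q(u_\gamma,v)+v'(u_\gamma).
\]
As $Q$ is alternating, $v'(u_\gamma)=Q(v,u_\gamma)$. Now \eqref{E:rat} gives $2Q(v,u_\gamma)\in\Q(1)$. By \eqref{E:span}, $Q(v,\cdot)$ is rational on $U(\nu_1)$. The orthogonal projection of $v$ to $U(\nu_1)_\R$ is therefore rational, which is the assertion.
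\end{proof}

\subsection{Dual cycles}

\begin{lem}\label{L:dual}
Condition {\rm(P)} holds if $n\in\{0,1,d-1\}$, or if the fibers satisfy the Lefschetz standard conjecture. If {\rm(P)} holds, then over a dense open subset of $B$ there is a cycle $Z'$ of codimension $d-n$, with rational coefficients and homologically trivial fibers, such that $\nu_{\sigma Z'}=\lambda^\sigma\nu_{\sigma Z}$ for all $\sigma\in\Aut(\C)$.
\end{lem}

\begin{proof}
The Lefschetz standard conjecture makes the projectors of the Lefschetz decomposition and the inverses of the Lefschetz isomorphisms algebraic \cite{Kle68}, hence also $\lambda$. The inverse $\Lambda$ of $L^{d-1}:H^1\to H^{2d-1}$ is always algebraic, being a Hodge class of degree two on $X_b\times X_b$. This settles $n=d-1$, and $n=0$ is clear. For $n=1$ and $d\ge3$, the projector of $H^3$ onto $LH^1$ is $\pi=L\Lambda L^{d-2}$, and $\lambda=\pm L^{d-3}(1-2\pi)$.

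Now assume (P). Let $k$ be a finitely generated field of definition, and let $b\in B(\C)$ be generic over $k$. Suppose that $\lambda$ is algebraic on $X_b$. By specialization, it is induced by a correspondence defined over a finite extension of $k(B)$. Spread this out and take its normalized trace. Since $\lambda$ is a global flat section, we get a relative correspondence $\Theta$ inducing $\lambda$ over a dense open subset of $B$. The $\ell$-adic realization shows that $\sigma\Theta$ induces $\lambda^\sigma$, and we take $Z'=\Theta_*Z$.

Otherwise $L^{d-2n}\cdot Z$ is torsion on $X_b$, hence over a dense open subset of $B$. Then every $\nu_{\sigma Z}$ lies, rationally, in the primitive part. There $\lambda^\sigma=\pm(\sigma L)^{d-2n-1}$, with a sign depending only on $n$ and $d$. We take $Z'=\pm L^{d-2n-1}\cdot Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(3)]
Put $U=U(\nu_Z)$ and $A=A_Z=J(U)$. Since $\nu_Z$ has a torsion value, we may replace $Z$ by a multiple and assume that $\nu_Z$ is a section $\alpha$ of $A$. We may assume $A\ne0$. Passing to a dense open subset $B'\subseteq B$ does not change $U$, because $\pi_1(B')\to\pi_1(B)$ is surjective. We shrink $B'$ as needed.

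By Lemma~\ref{L:dual} and (B2), the cycles $Z$ and $Z'$ give a self-dual biextension $\bB$ of $V_\Q$ over $B'$, with class $\nu_Z$.

On $A$, consider the relative zero-cycle $[\alpha]-[0]$ and the relative divisor class $\lambda_A(\alpha)$, where $\lambda_A\in\Hom(A,A^\vee)\otimes\Q$ is given by $Q|_U$. By (B2) they give a self-dual biextension $\mathcal M$ of $U$, with class $\alpha$. The biextensions $\bB$ and $\mathcal M\oplus U^\perp$ have the same classes. By (B1), after twisting $\mathcal M$ by the Kummer extension of some $g\in\mathcal O(B')^\times\otimes\Q$, we have
\begin{equation}\label{E:BM}
\bB\cong\mathcal M\oplus U^\perp.
\end{equation}

Let $\sigma\in\Aut(\C/F)$. Define $\bB^\sigma$ and $\mathcal M^\sigma$ over $\sigma B'\subseteq B$ by the same constructions, applied to the conjugate cycles and to $\sigma g$. By Lemma~\ref{L:dual}, $\bB^\sigma$ is self-dual with class $\nu_{\sigma Z}=\alpha$. Proposition~\ref{P:AZ} identifies $\sigma A$ with $A$, compatibly with $Q$, so $\mathcal M^\sigma$ is a self-dual biextension of $U$ with class $\sigma\alpha$. Also, $\sigma$ preserves $U^\perp\otimes\Q_\ell$. Conjugating the $\ell$-adic realization of \eqref{E:BM} therefore gives an isomorphism of filtered local systems
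\[
\bB^\sigma\otimes\Q_\ell\cong(\mathcal M^\sigma\oplus U^\perp)\otimes\Q_\ell
\]
that is the identity on the graded pieces. Both $\alpha$ and $\sigma\alpha$ lie in $\NF(U)$. By Proposition~\ref{P:biext}, $\sigma\alpha-\alpha$ is a torsion section.

There are only countably many torsion sections. So the orbit of $\alpha$ under $\Aut(\C/F)$ is countable, hence finite. A positive multiple of $\alpha$ is then invariant.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{C:zero} and~\ref{C:pg}]
The first assertion of Corollary~\ref{C:zero} follows from Theorem~\ref{T:main}(2). Assume (P). If $\nu_Z$ has no torsion value, then all the zero loci in question are empty. Otherwise Theorem~\ref{T:main}(3) shows that the zero locus of $N\nu_Z$ is defined over $F$ for sufficiently divisible $N$. The zero locus of $\nu_Z$ is a union of connected components of it, so it is defined over a finite extension. In Corollary~\ref{C:pg}, $\nu_Z$ is abelian by Lemma~\ref{L:gap}, and (P) holds by Lemma~\ref{L:dual}.
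\end{proof}

\section{Descending zero loci of arbitrary motivated normal functions}\label{S:zero}

\subsection{Spreading a component}

\begin{proof}[Proof of Theorem~\ref{T:comp}]
Let $k$ be the algebraic closure of $F$. We spread out $Y$ as in \cite{KOU23}. This gives smooth irreducible $k$-varieties $\mathcal Y$ and $T$, with $k$-morphisms $\mathcal Y\to B$ and $\mathcal Y\to T$, such that the fiber $Y^\circ$ over some $k$-generic point of $T(\C)$ maps isomorphically to a smooth dense open subset of $Y$. After shrinking $T$ over $k$, the map $\mathcal Y\to T$ has a relative normal crossings compactification. It is then a topological fiber bundle, and the image $\Pi$ of $\pi_1(Y^\circ)$ in $\pi_1(\mathcal Y)$ is normal.

Let $\nu$ be the pullback of $\nu_Z$ to $\mathcal Y$. It is $k$-motivated and vanishes on $Y^\circ$, so its extension has a $\Pi$-invariant lift $e$ of $1$. By normality, each $\gamma e-e$ with $\gamma\in\pi_1(\mathcal Y)$ is $\Pi$-invariant. By \eqref{E:span}, the fiber of $U(\nu)$ at a point of $Y^\circ$ is a sub-Hodge structure of $W(n+1)$.

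If $W^{n+1,n}=0$, then $U(\nu)=0$ by Lemma~\ref{L:gap}. Since $\nu$ has a zero, it is torsion. If $W^{n+2,n-1}=0$, then $\nu$ is abelian by the same lemma. Under (P), Corollary~\ref{C:zero} shows that its zero locus is defined over $k$. That locus contains $Y^\circ$, which is dense in $\mathcal Y$ for the $k$-Zariski topology.

In both cases $\nu$ is torsion on $\mathcal Y$ and has a zero, so $\nu=0$. The closure of the image of $\mathcal Y$ in $B$ is thus an irreducible $k$-subvariety of the zero locus of $\nu_Z$. It contains $Y$, so it equals $Y$.
\end{proof}

\subsection{Isolated zeros and periods}
The following lemma adapts the classical bound on the codimension of a Hodge locus \cite[\S5.3]{Voi03}.

\begin{lem}\label{L:horiz}
If $\nu_Z$ has an isolated zero $y$, then $\dim B\le\rk\Gr_{\mathsf F}^{-1}U(\nu_Z)$.
\end{lem}

\begin{proof}
Put $U=U(\nu_Z)$. Since $\nu_Z\in\NF(U)$, the rational extension given by $\nu_Z$ contains a subvariation $E_U$ that is an extension of $\Q$ by $U$. The integral Hodge lift $e$ of $1$ at $y$ lies in $E_U$, by uniqueness of real Hodge lifts. Extend $e$ to a flat section near $y$. Wherever $e\in\mathsf F^0$, the normal function vanishes.

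Near $y$, split the holomorphic bundle of $E_U$ as $\mathsf F^0\oplus\mathcal G\oplus\mathcal R$, with $\mathsf F^{-1}=\mathsf F^0\oplus\mathcal G$, and write $e=e_0+e_1+e_2$ accordingly. If $\dim B>\rk\mathcal G$, there is a nonconstant holomorphic disc through $y$ on which $e_1=0$. On this disc $\nabla e_2=-\nabla e_0$ has values in $\mathsf F^{-1}$. So the $\mathcal R$-component of $\nabla e_2$ vanishes. This is a homogeneous linear differential equation for $e_2$, and $e_2(y)=0$. Hence $e\in\mathsf F^0$ on the disc, and $y$ is not isolated.
\end{proof}

We use the following properties of Nori motives over a field $K\subseteq\C$ \cite[Chs.~9, 10, 13]{HMS17}.
\begin{itemize}
\item They form a Tannakian category, with Betti fiber functor, in which the cohomology of a smooth projective variety is semisimple \cite{Ara13}.
\item They have de Rham and $\ell$-adic realizations, and a Hodge realization for each complex embedding of $K$, all compatible with the comparison isomorphisms.
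\item The tensor isomorphisms from the Betti to the de Rham realization of the category generated by $M$ form a torsor over $K$ under $G_{\mot}(M)$. The periods of $M$ are coordinates of a complex point of this torsor.
\end{itemize}
A dimension count of the kind used in Step~2 below appears, for pure Hodge structures, in \cite{Kre23}.

\begin{proof}[Proof of Theorem~\ref{T:period}]
Spread out $X_0$, $Z_0$, the polarization, and the correspondence or rational equivalence in (P). This gives a $\Qb$-motivated normal function $\nu_Z$ satisfying (P), such that $(X_0,Z_0)$ is the fiber over a complex point $b_0$. Let $Y$ be the connected component of the zero locus through $b_0$; it is algebraic by (H3).

\emph{Step 1: an isolated zero.}
Choose $y\in Y(\C)$ such that the field $K=\Qb(y)$ has minimal transcendence degree $\delta$. Let $S$ be a smooth affine dense open $\Qb$-subvariety of the $\Qb$-Zariski closure of $y$. Then $y\in S(\C)$ is generic and $\dim S=\delta$. Let $\nu$ be the restriction of $\nu_Z$ to $S$.

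We claim that $y$ is an isolated zero of $\nu$. Otherwise $y$ lies on an irreducible curve in $S\cap Y$. Some regular function on $S$ defined over $\Qb$ is nonconstant on this curve, and it takes an algebraic value at some point of the curve. That point has transcendence degree less than $\delta$, a contradiction. With $U=U(\nu)$, Lemma~\ref{L:horiz} now gives
\begin{equation}\label{E:up}
\delta\le\rk\Gr_{\mathsf F}^{-1}U\le\tfrac12\rk U.
\end{equation}

\emph{Step 2: the period inequality.}
Represent $Z_y$ by a cycle over $K$, of dimension $s=d-n-1$. The homology sequence of the pair $(X_y,|Z_y|)$, pulled back along the class of $Z_y$, gives an extension of Nori motives over $K$,
\[
0\to H_{2s+1}(X_y)(-s)\to\mathbf E\to\Q\to0.
\]
Its Betti realization is the fiber $0\to V_{\Q,y}\to E_y\to\Q\to0$ of the extension given by $\nu$. Let $G=G_{\mot}(\mathbf E)$. The subgroup acting trivially on $V_{\Q,y}$ is a $G$-stable subspace $U_{\mot}\subseteq\Hom(\Q,V_{\Q,y})=V_{\Q,y}$. It is thus a submotive of weight $-1$; let $2h$ be its dimension.

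The group $G/U_{\mot}$ acts faithfully and semisimply on $V_{\Q,y}$, so it is reductive. Since $G$ acts on $E_y/U_{\mot}$ through this quotient, $\mathbf E$ has a submotive that is an extension of $\Q$ by $U_{\mot}$. Submotives are stable under monodromy, because their $\ell$-adic realizations are stable under $\operatorname{Gal}(\overline K/K)$, which surjects onto $\pi_1^{\text{\'et}}(S)$. Hence $U_y\subseteq U_{\mot}$.

Let $e\in E_y$ be the integral Hodge lift of $1$, which exists because $\nu(y)=0$. Let $\Omega$ be the period torsor of $\mathbf E$. The period point lies in the closed $K$-subscheme
\[
\Omega'=\{\omega\in\Omega:\ \omega(e)\in\mathsf F^0\mathbf E_{\mathrm{dR}}\}.
\]
For $u\in U_{\mot}$ we have $(\omega\circ u)(e)=\omega(e)+\omega(u)$. Also, $\mathsf F^0$ has codimension $h$ in the de Rham realization of $U_{\mot}$. So $\Omega'$ meets each $U_{\mot}$-orbit in the empty set or in codimension $h$, and $\dim\Omega'\le\dim G-h$. Conjecture~\ref{C:Andre} gives $\dim G\le\delta+\dim G-h$. Therefore
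\begin{equation}\label{E:down}
\tfrac12\rk U\le h\le\delta.
\end{equation}

\emph{Step 3: the equality case.}
By \eqref{E:up} and \eqref{E:down}, $\rk\Gr_{\mathsf F}^{-1}U=\frac12\rk U$. So $U$ has level one and $\nu$ is abelian. By Corollary~\ref{C:zero}, the zero locus of $\nu$ is defined over $\Qb$, and so is its isolated point $y$. Thus $\delta=0$, and $h=0$ by \eqref{E:down}.

The motive $\mathbf E$ therefore splits over $\Qb$. The Betti realization of the splitting is a Hodge lift of $1$, so it equals $e$. For $\sigma\in\Aut(\C)$, the splitting gives a rational Hodge lift $e^\sigma$ for the cycle $\sigma Z_y$, whose $\ell$-adic realizations are the conjugates of those of $e$. These are integral for every $\ell$, so $e^\sigma$ is integral. Hence $\AJ(\sigma Z_y)=0$.

\emph{Step 4: propagation.}
This is the argument of \cite{Cha10,Sai16}. Let $Y'$ be a desingularization of an irreducible component of $Y$. The class $[\nu_Z]$ vanishes on $Y'$. By \eqref{E:class}, $[\nu_{\sigma Z}]$ vanishes on $\sigma Y'$, so $\nu_{\sigma Z}$ is constant there. It therefore vanishes on $\sigma Y'$ as soon as it vanishes at one point. Since $\sigma Y$ is connected and $\nu_{\sigma Z}(\sigma y)=0$, we obtain $\AJ(\sigma Z_0)=\nu_{\sigma Z}(\sigma b_0)=0$.

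Finally, for an $F$-motivated normal function satisfying (P), the zero locus is algebraic, and we have just shown that it is stable under $\Aut(\C/F)$. So it is defined over $F$.
\end{proof}

\end{document}
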